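\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\cal F}}
\newcommand{\T}{{\cal T}}
\newcommand{\M}{{\cal M}}
\newcommand{\ptg}{p_T^\gamma}
\newcommand{\ptp}{p_T^\pi}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Analytic calculation of the partonic kinematics in photon-hadron production beyond Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collider data probe the structure of hadrons at momentum fractions that are not themselves measured. In $p+p\to\pi+\gamma$, these fractions follow from the observed momenta at Leading Order (LO). At Next-to-Leading Order (NLO), the best available reconstruction is a neural-network fit to their bin averages, with reported errors of 5--7\%. In this work, we derive the joint distribution of the three fractions at NLO QCD + LO QED accuracy. Its first moments are the functions that the networks approximate, so there is no regression error. For steeply falling densities, they reduce to an elementary formula. Using the known factorization of the back-to-back limit, we extend the reconstruction to Next-to-Next-to-Leading Order (NNLO), in closed form up to power corrections in the acoplanarity and without two-loop hard amplitudes. Finally, we bound from below the event-by-event error of any estimator and the scale dependence of the average fraction. We also show that a change of scheme makes the LO relations exact at NLO in the back-to-back limit, and that no scheme achieves this through NNLO.
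\end{abstract}

\section{Introduction}
Precise collider measurements constrain Parton Distribution Functions (PDFs) and Fragmentation Functions (FFs). Their interpretation requires knowing which momentum fractions a given event probes. Machine Learning has become a common tool for this task, for instance in deep inelastic scattering \cite{DIS}.

The production of a hadron with an isolated photon is a clean example in hadronic collisions. At LO, momentum conservation fixes the incoming fractions $x_1,x_2$ and the fragmentation fraction $z$. At NLO this fails because of unobserved radiation. Approximate formulae were proposed in Ref.~\cite{dFS}, and Refs.~\cite{ML1,ML2,ML3} improved on them by fitting the cross-section-weighted averages of the fractions. The average error of the neural networks is 7\% for $x$ and 5\% for $z$ \cite{ML2}, and in Ref.~\cite{ML3} the reconstructed $x$ falls in the correct bin about 80\% of the time. Applications to FFs \cite{FF} rely on such reconstructed variables. The cross-section is now known numerically at NNLO \cite{Fiore}, but we know of no reconstruction at that order, and of no analytic one at NLO.

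In this work we calculate these averages analytically, together with the full distribution of the fractions. We build on the factorization of the azimuthal decorrelation \cite{Chien} and on its use as a slicing variable \cite{Fu,Fang}, which were developed for cross-sections. The problem is defined in Sec.~\ref{sec:comp}. In Sec.~\ref{sec:kin} we solve the kinematics, and in Sec.~\ref{sec:nlo} we obtain the exact NLO result, Eq.~(\ref{eq:master}). Sec.~\ref{sec:steep} gives a limit free of integrals, Eq.~(\ref{eq:elementary}), and Sec.~\ref{sec:nnlo} gives the NNLO term, Eq.~(\ref{eq:nnlo}). Finally, in Sec.~\ref{sec:limits} we establish limits that apply to every reconstruction method. All results are analytic, and we report no numerical simulation.

\section{Computational details}\label{sec:comp}
We study $p(P_1)+p(P_2)\to\pi(P_\pi)+\gamma(P_\gamma)+X$ with massless hadrons and $S=2P_1\cdot P_2$. The measured variables are
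\begin{equation}
{\cal V}_{\rm Exp}=\{\ptg,\ptp,\eta^\gamma,\eta^\pi,\psi\}\,,\qquad \psi=\pi-|\phi^\pi-\phi^\gamma|\,.
\end{equation}
The cut $|\phi^\pi-\phi^\gamma|\ge2$ of Ref.~\cite{ML3} implies $0\le\psi<\pi/2$. The photon is isolated with a smooth cone \cite{Frixione}, whose energy profile vanishes as a power of the distance to the photon. For any smooth weight $w(x_1,x_2,z)$ we define
\begin{align}
d\sigma[w]&=\sum_{a_1a_2a_3}\int dx_1dx_2dz\;w\;\F_{a_1a_2a_3}\;d\hat\sigma^{\rm ISO}_{a_1a_2\to a_3\gamma}\,,\label{eq:fact}\\
\F_{a_1a_2a_3}&=f_{a_1}(x_1,\mu)\,f_{a_2}(x_2,\mu)\,d^{(\pi)}_{a_3}(z,\mu)\,.
\end{align}
The densities are smooth and are defined in the $\overline{\rm MS}$ scheme. The common scale $\mu$ may depend on the measured transverse momenta, and $a_s=\alpha_S(\mu)/2\pi$. The average of $w$ in a bin of ${\cal V}_{\rm Exp}$ is
\begin{equation}
\av{w}=\int_{\rm bin}d\sigma[w]\Big/\int_{\rm bin}d\sigma[1]\,.\label{eq:target}
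\end{equation}
The targets of Refs.~\cite{ML1,ML2,ML3} are $\av{x_1}$, $\av{x_2}$ and $\av{z}$. Knowing $d\sigma[w]$ for all $w$ amounts to knowing the joint distribution of the fractions, which need not be positive beyond LO.

We use the known tree-level matrix elements \cite{Trees}. We take all momenta $k_j$ outgoing, set $s_{ij}=2k_i\cdot k_j$, and sum over spins and colours. Then
\begin{equation}
|\M|^2_{q\bar qg\gamma}=32\,e^2e_q^2g_s^2\left(\frac{s_{qg}}{s_{\bar qg}}+\frac{s_{\bar qg}}{s_{qg}}\right).
\end{equation}
The QED channel $q\gamma\to q\gamma$ has the same form with prefactor $24e^4e_q^4$. As in Ref.~\cite{ML1}, we neglect photon-to-pion fragmentation. For two gluons $1,2$ and a photon $3$,
\begin{equation}
|\M|^2_{q\bar qgg\gamma}=32\,e^2e_q^2g_s^4\left[3\,\frac{s_{q1}s_{\bar q2}+s_{q2}s_{\bar q1}}{s_{12}}-\frac{s_{q\bar q}}{3}\right]
\frac{\sum_{i=1}^3s_{qi}s_{\bar qi}(s_{qi}^2+s_{\bar qi}^2)}{\prod_{i=1}^3s_{qi}s_{\bar qi}}\,.\label{eq:M1}
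\end{equation}
For $q(1)\,\bar q(2)\,Q(3)\,\bar Q(4)\,\gamma$, with charges $e_j$,
\begin{align}
|\M|^2_{q\bar qQ\bar Q\gamma}={}&-8\,e^2g_s^4\Big(\sum_{j=1}^4\frac{e_jk_j}{k_j\cdot k_\gamma}\Big)^{2}\nonumber\\
&\times\left\{\frac{W_2+W_3}{U_1}+\delta_{qQ}\left[\frac{W_1+W_3}{U_2}-\frac{W_3(U_3-U_1-U_2)}{3\,U_1U_2}\right]\right\}.\label{eq:M2}
\end{align}
Here $U_n$ is the product, and $W_n$ the sum of squares, of the pairs $(s_{12},s_{34})$, $(s_{14},s_{23})$ and $(s_{13},s_{24})$ for $n=1,2,3$. The physical $\overline{|\M|^2}$ follow by crossing, with a sign for each crossed fermion, and by averaging over initial spins and colours.

\section{Analytic results}

\subsection{Partonic kinematics analysis}\label{sec:kin}
The beams and the pion define three light-like vectors,
\begin{equation}
n_1=\frac{e^{\eta^\pi}P_1}{\sqrt S}\,,\qquad n_2=\frac{e^{-\eta^\pi}P_2}{\sqrt S}\,,\qquad n_3=\frac{P_\pi}{\ptp}\,,
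\end{equation}
which satisfy $2n_i\cdot n_j=1$ for $i\ne j$. Let $n_\perp$ be a unit space-like vector orthogonal to all three. With $\Delta\eta=\eta^\gamma-\eta^\pi$, a comparison of components gives
\begin{gather}
P_\gamma=\Lambda_1n_1+\Lambda_2n_2-\Lambda_3n_3-q\,n_\perp\,,\\
\Lambda_{1,2}=\ptg\,(\cos\psi+e^{\pm\Delta\eta})\,,\qquad \Lambda_3=\ptg\cos\psi\,,\qquad q=\ptg\sin\psi\,.
\end{gather}
The two incoming partons and the fragmenting parton have momenta $p_i=\omega_in_i$. We trade the fractions for three variables $u_i$, defined by
\begin{equation}
\omega_{1,2}=x_{1,2}\sqrt S\,e^{\mp\eta^\pi}=\Lambda_{1,2}+u_{1,2}\,,\qquad \omega_3=\frac{\ptp}{z}=\Lambda_3-u_3\,.\label{eq:u}
\end{equation}
At any order, the total unobserved momentum $K=p_1+p_2-p_3-P_\gamma$ is then
\begin{equation}
K=\sum_iu_in_i+q\,n_\perp\,,\qquad K^2=u_1u_2+u_1u_3+u_2u_3-q^2\,.\label{eq:K}
\end{equation}
This expression is symmetric in the three legs.

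At LO we have $K=0$, so $\psi=0$, $u_i=0$, and the fractions take their Born values
\begin{equation}
X_{1,2}=\frac{\ptg\,(e^{\pm\eta^\pi}+e^{\pm\eta^\gamma})}{\sqrt S}\,,\qquad Z=\frac{\ptp}{\ptg}\,.\label{eq:LO}
\end{equation}
For one unobserved parton, $K^2=0$ and $2K\cdot n_3=u_1+u_2>0$. Hence $z$ is a rational function of $x_1$ and $x_2$,
\begin{equation}
z=\ptp\left[\Lambda_3+\frac{u_1u_2-q^2}{u_1+u_2}\right]^{-1}.\label{eq:z}
\end{equation}
From now on, $(i,j,m)$ denotes a permutation of $(1,2,3)$. The invariants needed in Eqs.~(\ref{eq:M1}) and (\ref{eq:M2}) are
\begin{gather}
2p_i\cdot p_j=\omega_i\omega_j\,,\qquad 2p_i\cdot K=\omega_i(u_j+u_m)\,,\nonumber\\
2p_{1,2}\cdot P_\gamma=\omega_{1,2}\,\ptg e^{\mp\Delta\eta}\,,\qquad 2p_3\cdot P_\gamma=\omega_3(\Lambda_1+\Lambda_2)\,,
\end{gather}
together with $K\cdot P_\gamma=(p_1+p_2-p_3)\cdot P_\gamma$.

\subsection{NLO prediction}\label{sec:nlo}
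All cross-sections below are differential in $\ptg$, $\ptp$, $\eta^\gamma$ and $\eta^\pi$.

\paragraph{Acoplanar events.}
For $\psi>0$ only the $2\to3$ processes contribute. The flux factor is $1/(2x_1x_2S)$, and the integral over $K$ leaves $2\pi\delta_+(K^2)$. The photon phase space is $2\pi\ptg d\ptg d\eta^\gamma/(16\pi^3)$. Since $du_3=\ptp dz/z^2$, the phase space of $p_3$ times $dz$ is $2\,d\psi\,d\ptp d\eta^\pi du_3/(16\pi^3)$, where the factor 2 counts the two signs of the azimuthal difference. By Eq.~(\ref{eq:K}), the integral over $u_3$ gives $1/(u_1+u_2)$. Therefore
\begin{equation}
R[w](\psi)\equiv\frac{d\sigma[w]}{d\psi}=\frac{\ptg}{64\pi^4S}\sum_{a_1\dots a_4}\int\frac{dx_1\,dx_2}{x_1x_2}\;\Theta\;
\frac{w\,\F_{a_1a_2a_3}\,\overline{|\M|^2}_{a_1a_2\to a_3a_4\gamma}}{u_1+u_2}\,.\label{eq:R}
\end{equation}
Here $z$ is given by Eq.~(\ref{eq:z}), and $\Theta$ imposes $u_1+u_2>0$, $0<z\le1$ and the isolation. For identical partons, the symmetry factor cancels against the two choices of the fragmenting one. The integrand of Eq.~(\ref{eq:R}) is the joint distribution of the fractions at fixed ${\cal V}_{\rm Exp}$. It is the product of the densities and an explicit rational function.

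\paragraph{The back-to-back bin.}
We label the Born channels by $c=(a_1a_2a_3)$ and set
\begin{equation}
B_c=\frac{\overline{|\M_c|^2}}{8\pi S^2X_1X_2}\,.
\end{equation}
A kernel $A_{ab}(\xi)$ acts on the first leg of any $H_{a_1a_2a_3}(x_1,x_2,z)$ as
\begin{equation}
(A_1H)_{a_1a_2a_3}(x_1,x_2,z)=\sum_b\int_{x_1}^1\frac{d\xi}{\xi}\,A_{a_1b}(\xi)\,H_{ba_2a_3}(x_1/\xi,x_2,z)\,.
\end{equation}
It acts likewise on the other legs, with transposed flavour indices on the third. The notation $B_c\,{\cal O}\,w\F$ means that the operator ${\cal O}$ acts on the product $w\F$, and that the component $c$ is then evaluated at $(X_1,X_2,Z)$. It is zero if this point lies outside the unit cube. In such terms the $\Lambda_i$ are taken at $\psi=0$.

Let $P_i$ be the LO DGLAP operator on leg $i$, including its term $\gamma_i\delta(1-\xi)$. We have $\gamma_q=3C_F/2$ and $\gamma_g=\beta_0=(11C_A-2n_f)/6$, and $C_i$ is the Casimir of leg $i$. The operators $E_1$ and $E_2$ have the kernels
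\begin{equation}
E_{qq}=C_F(1-\xi)\,,\quad E_{gq}=C_F\,\xi\,,\quad E_{qg}=2T_R\,\xi(1-\xi)\,,\quad E_{gg}=0\,,
\end{equation}
and $E_3$ has the kernel $E_{ab}+2P_{ab}\ln\xi$. In $4-2\epsilon$ dimensions, the renormalized virtual correction has the universal form \cite{CS}
\begin{equation}
2\,{\rm Re}\,\M_c^*\M_c^{(1)}=a_s|\M_c|^2\left\{V_c-\sum_i\left[\frac{c_\epsilon C_i}{\epsilon^2}\Big(\frac{\mu^2}{\Lambda_i^2}\Big)^{\epsilon}+\frac{\gamma_i}{\epsilon}\right]\right\},\label{eq:V}
\end{equation}
where $c_\epsilon=e^{\epsilon\gamma_E}/\Gamma(1-\epsilon)$. We used colour conservation and $2p_i\cdot p_j=\Lambda_i\Lambda_j$. This equation defines the finite part $V_c$ of the known one-loop correction \cite{Virtual}.

With $\lambda_i=\ln(\Lambda_i^2/\mu^2)$, we introduce two polynomials in an auxiliary variable $\lambda$,
\begin{equation}
A_i=P_i\lambda+E_i\,,\qquad G_c=V_c-\sum_i\left[\frac{C_i}{2}(\lambda_i-\lambda)^2+\gamma_i\lambda\right].
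\end{equation}
With $\ell=\ln(4q^2/\mu^2)$, we also introduce the linear map
\begin{equation}
\T[1]=1\,,\quad\T[\lambda]=\ell\,,\quad\T[\lambda^2]=\ell^2+\frac{\pi^2}{3}\,,\quad\T[\lambda^3]=\ell^3+\pi^2\ell+16\zeta_3\,.\label{eq:T}
\end{equation}
The last entry is needed only at NNLO. The weighted cross-section in the window $\psi\le\psi_0$, at NLO QCD + LO QED, is
\begin{equation}
\boxed{\;\sigma[w](\psi_0)=\Sigma[w](\psi_0)+\int_0^{\psi_0}d\psi\left(R[w](\psi)-\frac{d\Sigma[w](\psi)}{d\psi}\right),\;}\label{eq:master}
\end{equation}
where
\begin{equation}
\Sigma[w](\psi)=\sum_{c\,\in\,{\rm QCD,\,QED}}B_c\,w\F+a_s\sum_{c\,\in\,{\rm QCD}}B_c\,\T\Big[G_c+\sum_iA_i\Big]\,w\F\,.\label{eq:Sigma}
\end{equation}
Eq.~(\ref{eq:master}) holds for any $\psi_0$ in the allowed range and contains no regulator. For $w=1$, $\Sigma$ is the one-loop term of azimuthal slicing \cite{Chien,Fu,Fang}. We derive it here in order to keep the dependence on the fractions and to fix all constants.

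\paragraph{Derivation.}
Consider the slice $\psi<\psi_c$ with $\psi_c\to0$, and let $q$ denote its upper limit. Any integrable part of the real emission gives a vanishing contribution. This includes the region collinear to the photon, which the isolation makes integrable. Since $p_3$ is hard and separated from the beams and the photon, only the regions where $K$ is soft or collinear to some $n_i$ remain. In each of them the transverse measure is
\begin{equation}
[dk]=e^{\epsilon\gamma_E}\mu^{2\epsilon}\,\frac{d^{2-2\epsilon}k_T}{\pi^{1-\epsilon}k_T^2}\,.
\end{equation}
The slice is $k_T<q/|\sin\varphi|$, where $\varphi$ is the angle between $\vec k_T$ and the scattering plane. With $\lambda_\varphi=\ln[q^2/(\mu^2\sin^2\varphi)]$, the radial integrals give, up to ${\cal O}(\epsilon)$,
\begin{equation}
\int[dk]=-\frac1\epsilon+\overline{\lambda_\varphi}\,,\qquad
\int[dk]\ln\frac{\Lambda_i^2}{k_T^2}=\frac{c_\epsilon}{\epsilon^2}\Big(\frac{\mu^2}{\Lambda_i^2}\Big)^{\epsilon}-\frac12\,\overline{(\lambda_i-\lambda_\varphi)^2}\,.\label{eq:ints}
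\end{equation}
The bar is the average over $\varphi$. It can be taken in four dimensions, because the poles do not depend on $\varphi$. The Fourier series $\lambda_\varphi=\ell+2\sum_{n\ge1}\cos(2n\varphi)/n$ gives
\begin{equation}
\overline{\lambda_\varphi}=\ell\,,\qquad\overline{\lambda_\varphi^2}=\ell^2+\frac{\pi^2}{3}\,,\qquad\overline{\lambda_\varphi\cos2\varphi}=1\,.\label{eq:avg}
\end{equation}

A collinear emission contributes $a_s[dk]\,(P_{ab}-\epsilon E_{ab})$ for $\xi<1$ \cite{CS}. On the final leg, $k_T$ is measured from the parent parton, and the pion is deflected by $\psi=k_T|\sin\varphi|/(\xi\ptg)$. Thus $q\to\xi q$, which produces the term $2P_{ab}\ln\xi$ in $E_3$. Gluon spin correlations do not contribute. Indeed, the $q\bar qg\gamma$ tree amplitude vanishes unless the outgoing gluon and photon have opposite helicities, so the two gluon helicities never interfere.

A soft emission contributes $a_s\kappa_m[dk]\,dy$ for each dipole $(i,j)$, where
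\begin{equation}
\kappa_m=C_i+C_j-C_m\,,\quad u_i+u_m=k_Te^{y}\,,\quad u_j+u_m=k_Te^{-y}\,,\quad u_m=k_T\cos\varphi\,.\label{eq:dipole}
\end{equation}
By Eq.~(\ref{eq:K}), the slice has the same form for all three dipoles, a property also used in Ref.~\cite{TEEC}. We split each dipole at $y=0$. The half $y>0$ joins the region collinear to $n_i$, where $1-\xi\simeq k_Te^y/\Lambda_i$. The two halves attached to leg $i$ have total colour factor $\kappa_j+\kappa_m=2C_i$. Hence the soft region cuts off the pole $2C_i/(1-\xi)$ at $1-\xi=k_T/\Lambda_i$. This turns the pole into
\begin{equation}
\frac{2C_i}{(1-\xi)_+}+C_i\,\delta(1-\xi)\ln\frac{\Lambda_i^2}{k_T^2}\,.
\end{equation}
Using Eqs.~(\ref{eq:ints}) and (\ref{eq:avg}), the real emission from leg $i$ is $a_s$ times
\begin{equation}
\Big(\ell-\frac1\epsilon\Big)(P_i-\gamma_i)+E_i+\frac{c_\epsilon C_i}{\epsilon^2}\Big(\frac{\mu^2}{\Lambda_i^2}\Big)^{\epsilon}-\frac{C_i}{2}\Big[(\lambda_i-\ell)^2+\frac{\pi^2}{3}\Big]\,.
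\end{equation}
We add the counterterms $a_sP_i/\epsilon$ and Eq.~(\ref{eq:V}). All poles cancel, and the finite part is the ${\cal O}(a_s)$ term of Eq.~(\ref{eq:Sigma}). Therefore
\begin{equation}
\sigma[w](\psi_0)=\lim_{\psi_c\to0}\Big\{\Sigma[w](\psi_c)+\int_{\psi_c}^{\psi_0}d\psi\,R[w]\Big\}\,,
\end{equation}
which is Eq.~(\ref{eq:master}).

\paragraph{Reconstructed fractions.}
Inserting Eqs.~(\ref{eq:R}) and (\ref{eq:master}) in Eq.~(\ref{eq:target}) gives the targets of Refs.~\cite{ML1,ML2,ML3} exactly, for any binning, energy and set of densities. The corrections to the LO relations are simpler still. If $w$ vanishes at $(X_1,X_2,Z)$, the Born terms and $G_c$ drop out of $\Sigma[w]$. For example, $\av{x_1}=X_1+\sigma[x_1-X_1]/\sigma[1]$, with
\begin{align}
\Sigma[x_1-X_1]={}&a_sX_1\sum_{c\,\in\,{\rm QCD}}B_c\,f_{a_2}(X_2)\,d^{(\pi)}_{a_3}(Z)\nonumber\\
&\times\sum_b\int_{X_1}^1d\xi\,\frac{1-\xi}{\xi^2}\,\big[P_{a_1b}(\xi)\,\ell+E_{a_1b}(\xi)\big]\,f_b(X_1/\xi)\,.\label{eq:shift}
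\end{align}
The expressions for $x_2$ and $z$ are analogous. Thus the ${\cal O}(a_s)$ shifts require no loop amplitude. In the rest of the paper we consider QCD only.

\subsection{An elementary formula for steep densities}\label{sec:steep}
When the densities fall steeply, all the integrals can be done. Let $\F$ be a fixed smooth positive function times $\exp(-\nu_1\omega_1-\nu_2\omega_2+\nu_3\omega_3)$, and let $\nu_i\to\infty$ at fixed ratios. The logarithmic slopes of the three densities at the Born point are then asymptotically $-\nu_i\Lambda_i$. We assume that the $\sqrt{\nu_i}$ are the sides of a non-degenerate triangle, whose angles are given by
\begin{equation}
\cos\theta_m=\frac{r_m}{2\sqrt{\nu_i\nu_j}}\,,\qquad r_m=\nu_i+\nu_j-\nu_m\,.
\end{equation}
We also take a fixed window $\psi_0<2\theta_3$.

Relative to its Born value, the exponential is $\exp[-\nu\cdot u+r_3\,q\tan(\psi/2)]$, where $\nu\cdot u=\sum_i\nu_iu_i$. Eq.~(\ref{eq:dipole}) gives
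\begin{equation}
\nu\cdot u=k_T\left(\nu_ie^y+\nu_je^{-y}-r_m\cos\varphi\right)\ \ge\ (1-|\cos\theta_m|)\,k_T\left(\nu_ie^y+\nu_je^{-y}\right).
\end{equation}
Minimizing at fixed $q$ also gives $\nu\cdot u\ge2\sqrt{\nu_1\nu_2}\,q\sin\theta_3$. Since $\psi_0<2\theta_3$, the second term of the exponent is at most a fixed fraction, smaller than one, of $\nu\cdot u$. Hence all components of $K$ are ${\cal O}(1/\nu)$. In this limit the emission is eikonal, and the second term of the exponent, the window and the isolation all become irrelevant.

For each dipole, the integral over $y$ gives $2K_0(s)$ with $s=2\sqrt{\nu_i\nu_j}\,k_T$. We write $e^{r_mk_T\cos\varphi}=1+(e^{r_mk_T\cos\varphi}-1)$. The second piece is finite in four dimensions, and its azimuthal average is $I_0(s\cos\theta_m)-1$. We expand $I_0$ and use $\int_0^\infty ds\,s^{2n-1}K_0(s)=4^{n-1}\Gamma(n)^2$, which also gives the first piece for $n=-\epsilon$. The result is
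\begin{equation}
\int[dk]\,dy\;e^{-\nu\cdot u}=\frac{e^{\epsilon\gamma_E}\Gamma(1-\epsilon)}{\epsilon^2}\,(\mu^2\nu_i\nu_j)^\epsilon+{\rm Li}_2(\cos^2\theta_m)+{\cal O}(\epsilon)\,.
\end{equation}
This is the integral that appears in the fully differential soft function \cite{LMP}. Its $\nu$-dependent poles cancel against the $\overline{\rm MS}$ counterterms. With $\bar\mu=\mu e^{\gamma_E}$, the $\nu$-dependent part of the relative correction in channel $c$ is $a_s{\cal S}_c$, where
\begin{equation}
{\cal S}_c=\sum_m\kappa_m\Big[\tfrac12\ln^2(\bar\mu^2\nu_i\nu_j)+{\rm Li}_2(\cos^2\theta_m)\Big]\,.
\end{equation}
Inserting $u_i$ in the eikonal integral is the same as applying $-\partial/\partial\nu_i$. At first order in $a_s$, and up to terms in the braces that vanish as $\nu\to\infty$, we obtain
\begin{equation}
\av{u_i}_c=\frac{a_s}{\nu_i}\Bigg\{\sum_{j\ne i}\kappa_m\Big[\frac{r_j}{r_m}\ln\sin^2\theta_m-\ln(\bar\mu^2\nu_i\nu_j)\Big]-\frac{2\nu_i}{r_i}\,\kappa_i\ln\sin^2\theta_i\Bigg\}\,.\label{eq:elementary}
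\end{equation}
In the sum, $m$ is the index different from $i$ and $j$. The colour factor is $\kappa_m=-1/3$ if leg $m$ is the gluon, and $\kappa_m=3$ otherwise. Let $\rho_c$ be the share of channel $c$ in the Born cross-section. To the same accuracy,
\begin{equation}
\av{x_{1,2}}=X_{1,2}\Big(1+\sum_c\rho_c\frac{\av{u_{1,2}}_c}{\Lambda_{1,2}}\Big)\,,\qquad
\av{z}=Z\Big(1+\sum_c\rho_c\frac{\av{u_3}_c}{\Lambda_3}\Big)\,.
\end{equation}
Outside this limit, Eq.~(\ref{eq:master}) must be used.

\subsection{NNLO prediction}\label{sec:nnlo}
This subsection takes as input the factorization formula of Refs.~\cite{Chien,Fang}, in the form of Eqs.~(4) and (6) of Ref.~\cite{Fang}. Through NNLO, and up to power corrections in $\psi_0$, the cross-section for $\psi\le\psi_0$ is
\begin{equation}
\frac2\pi\int_0^\infty\frac{db}{b}\,\sin(bq)\sum_cH_c\,S_c(b)\;{\cal I}_1(b)\,{\cal I}_2(b)\,{\cal I}_3(b)\,\F\,,\qquad q=\ptg\sin\psi_0\,.\label{eq:tmd}
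\end{equation}
The hard and soft functions $H_c$ and $S_c$ do not act on the fractions. The ${\cal I}_i$ are the matching kernels of the transverse-momentum-dependent PDFs and FFs, which are known at two loops \cite{Kernels}. The dependence of each matched density on the renormalization and rapidity scales is multiplicative. A sum over gluon polarizations is implied. We use this formula with a photon as the colour-singlet boson. The smooth cone vetoes partons of energy ${\cal O}(q)$ only in an area that vanishes as a power of $q$, so it affects only the power corrections (cf.\ Ref.~\cite{ET}).

Let $\mu_b=2e^{-\gamma_E}/b$ and $\lambda=\ln(\mu_b^2/\mu^2)$. The integral over $b$ is precisely the map $\T$ of Eq.~(\ref{eq:T}), because
\begin{align}
\frac2\pi\int_0^\infty\frac{db}{b}\sin(bq)\,e^{t\lambda}&=e^{t\ell-2\gamma_Et}\,\Gamma(1-2t)\,\frac{\sin\pi t}{\pi t}\nonumber\\
&=\exp\Big(t\ell+\frac{\pi^2}{6}t^2+\frac83\zeta_3t^3+\dots\Big)\,.
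\end{align}
At the scale $\mu_b$, we write the unpolarized kernel as ${\cal I}_i=1+a_s(h_i+E_i)+a_s^2{\cal I}_i^{(2)}$. The number $h_i$ depends on the conventions. Dividing by $1+a_sh_i$ leaves $1+a_sE_i+a_s^2E_i^{(2)}$, with $E_i^{(2)}={\cal I}_i^{(2)}-h_iE_i$.

Next we express the coupling and the densities at the scale $\mu$. We have $a_s(\mu_b)=a_s-\beta_0\lambda a_s^2$. The evolution operator on leg $i$ is
\begin{equation}
1+a_sP_i\lambda+a_s^2\Big[P_i^{(1)}\lambda+\tfrac12(P_i-\beta_0)P_i\lambda^2\Big]\,,
\end{equation}
where $P_i^{(1)}$ is the NLO DGLAP kernel, time-like for $i=3$. Each leg therefore contributes $1+a_sA_i+a_s^2A_i^{(2)}$, with
\begin{equation}
A_i^{(2)}=\tfrac12(P_i-\beta_0)P_i\,\lambda^2+\big[P_i^{(1)}+E_i(P_i-\beta_0)\big]\lambda+E_i^{(2)}\,.
\end{equation}
The remaining factors combine into a number, $B_c(1+a_sG_c+a_s^2G_c^{(2)})$. Its one-loop term is fixed by Eq.~(\ref{eq:Sigma}), since $\T$ is injective on polynomials. The expanded formula gives the partonic coefficients of Eq.~(\ref{eq:fact}), so we may now replace $\F$ by $w\F$.

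The linear polarization of the Born gluon first contributes at this order. Let $a_s\chi_c=(\sigma_\parallel-\sigma_\perp)/(\sigma_\parallel+\sigma_\perp)$ be the one-loop asymmetry of the $2\to2$ process between gluons polarized in the scattering plane and normal to it. It is finite because the tree-level asymmetry vanishes. The splitting kernel on the gluon leg becomes $P+a_s\chi_cP^L\cos2\varphi$, where the polarized kernels \cite{CS} give
\begin{equation}
P^L=\begin{cases}2C_b(1-\xi)/\xi&\text{incoming gluon emitted by parton }b\,,\\
2C_A\,\xi(1-\xi)&\text{outgoing }g\to g\,,\\
-2T_R\,\xi(1-\xi)&\text{outgoing }g\to q\text{ or }\bar q\,.\end{cases}
\end{equation}
By the last average in Eq.~(\ref{eq:avg}), this adds the term $a_s^2\chi_cP^L$.

Now let $w$ vanish at $(X_1,X_2,Z)$. Every term that does not act on the fractions drops out. This removes $G_c^{(2)}$, which contains the two-loop hard and soft functions, and also the loop-induced process $gg\to\gamma g$. The NNLO term of $\Sigma$ is
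\begin{equation}
\boxed{\;\Sigma^{(2)}[w]=a_s^2\sum_cB_c\Big\{\T\Big[\sum_i\big(A_i^{(2)}+G_cA_i\big)+\sum_{i<j}A_iA_j\Big]+\chi_cP^L\Big\}\,w\F\,.\;}\label{eq:nnlo}
\end{equation}
The argument of $\T$ is cubic in $\lambda$, so Eq.~(\ref{eq:T}) evaluates it completely.

For such weights $\sigma[w]$ starts at ${\cal O}(a_s)$, so the denominator of $\av{w}$ is needed only at NLO. Eqs.~(\ref{eq:Sigma}) and (\ref{eq:nnlo}) thus give all the moments of $x_1-X_1$, $x_2-X_2$ and $z-Z$ through ${\cal O}(a_s^2)$, up to power corrections in $\psi_0$. These corrections are the integral in Eq.~(\ref{eq:master}). At ${\cal O}(a_s^2)$ they require the NLO correction to $R[w]$, which we do not calculate.

\subsection{Limits of any reconstruction}\label{sec:limits}
Here we assume that the densities are positive.

\paragraph{Event-by-event error.}
For $\psi>0$, the ratio $R[w]/R[1]$ is an average over a probability distribution. Any estimator $\hat x({\cal V}_{\rm Exp})$ satisfies
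\begin{equation}
\av{(x-\hat x)^2}={\rm Var}(x)+(\av{x}-\hat x)^2\,.
\end{equation}
The mean given by Eq.~(\ref{eq:R}) is therefore the unique estimator with the least squared error at this order, and no network can outperform it.

The remaining error cannot vanish. Eq.~(\ref{eq:K}) reads $2K^2=(\sum_iu_i)^2-\sum_iu_i^2-2q^2$. We average the condition $K^2=0$ and subtract the same expression evaluated at $\av{u_i}$. This gives
\begin{equation}
\sum_i{\rm Var}(u_i)=2\av{K}^2+{\rm Var}\Big(\sum_iu_i\Big)\ \ge\ 2\Big(\sum_{i<j}\av{u_i}\av{u_j}-q^2\Big)>0\,.\label{eq:floor}
\end{equation}
The last inequality holds because $\av{K}$ is an average of future-directed light-like vectors that are not all parallel, and so is time-like. Thus $\av{x_1}$, $\av{x_2}$ and $\av{1/z}$ alone give a lower bound on the event-by-event error of every method based on ${\cal V}_{\rm Exp}$.

\paragraph{Scale dependence of the target.}
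In the back-to-back bin, $\av{x_1}$ depends on $\mu$ at the same order as its shift from $X_1$. At ${\cal O}(a_s)$, the integral in Eq.~(\ref{eq:master}) for $w=x_1-X_1$ has no explicit dependence on $\mu$. Eq.~(\ref{eq:shift}) then gives, for any $\psi_0$,
\begin{equation}
\frac{d\av{x_1}}{d\ln\mu^2}=-a_s\sum_{c}\frac{\rho_c}{f_{a_1}(X_1)}\sum_b\int_{X_1}^1dx\,(1-\xi)P_{a_1b}(\xi)\,f_b(x)+{\cal O}(a_s^2)\,,
\end{equation}
where $\xi=X_1/x$. All terms have the same sign. Moreover, $\xi(1-\xi)P_{gg}=6\,[1-\xi(1-\xi)]^2\ge27/8$. Let $\rho_g$ be the Born share of the channels with $a_1=g$. At this order,
\begin{equation}
-\frac{1}{X_1}\frac{d\av{x_1}}{d\ln\mu^2}\ \ge\ \frac{27}{8}\,a_s\,\rho_g\,\frac{\int_{X_1}^1dx\,x\,f_g(x)}{X_1^2\,f_g(X_1)}\,.\label{eq:scale}
\end{equation}
Suppose that the PDFs behave as $x^{-1-\delta}$ at small $x$, with $0<\delta<1$. The last ratio then grows as $X_1^{\delta-1}$, so the target used in Refs.~\cite{ML1,ML2,ML3} becomes perturbatively unstable at small $x$. For $w=\ln(x_1/X_1)$, the derivative is instead bounded by a multiple of $\int_0^1d\xi\,\xi^\delta\ln(1/\xi)P_{ab}(\xi)$, which is finite. Hence $\av{\ln x_1}$ is free of this enhancement.

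\paragraph{Scheme dependence.}
Redefining the densities by factors $1+a_s\Delta_i$ replaces $E_i$ by $E_i-\Delta_i$. We choose the process-independent $\Delta_i=E_i$, which absorbs the coefficient functions familiar from transverse-momentum resummation \cite{CSS}. We also set $\mu=2\ptg\sin\psi_0$. Then $\T[A_i]=0$, and Eq.~(\ref{eq:Sigma}) becomes
\begin{equation}
\Sigma[w](\psi_0)=w(X_1,X_2,Z)\,\Sigma[1](\psi_0)\qquad\text{for every }w\,.
\end{equation}
In this scheme the LO relations (\ref{eq:LO}) are exact at NLO, up to terms that vanish with $\psi_0$.

This cannot be extended to NNLO. Take $w=\ln(x_1/X_1)\ln(x_2/X_2)$. Only the terms of Eq.~(\ref{eq:nnlo}) that act on both beams survive, so the ${\cal O}(a_s^2)$ part of the scheme change is irrelevant. With $Y_i=P_i\ell+E_i-\Delta_i$, we find
\begin{equation}
\Sigma^{(2)}[w]=a_s^2\sum_cB_c\Big\{Y_1Y_2+\frac{\pi^2}{3}P_1P_2\Big\}\,w\F\,.
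\end{equation}
Exactness at NLO for arbitrary densities requires the kernels $Y_i$ to vanish for $\xi<1$. The first term is then zero. The second is strictly positive, because $P_{ab}(\xi)\ge0$ for $\xi<1$ and $w>0$ on the integration region. Therefore no factorization scheme or scale makes Eq.~(\ref{eq:LO}) exact through NNLO, however narrow the window.

\section{Conclusions and outlook}
We have calculated the joint distribution of the partonic momentum fractions in $pp\to\pi+\gamma$ at NLO QCD + LO QED accuracy. Eqs.~(\ref{eq:R}) and (\ref{eq:master}) give exactly the averages that Refs.~\cite{ML1,ML2,ML3} approximate, together with all widths and correlations. They need no training and apply to any densities, energy and binning. For steep densities the averages reduce to Eq.~(\ref{eq:elementary}). Eq.~(\ref{eq:nnlo}) carries the reconstruction one perturbative order beyond previous work. We have also shown that the event-by-event error has a positive lower bound, that the average of $x$ is unstable at small $x$, and that NNLO is the first order at which the spread of the fractions in back-to-back events cannot be removed by a change of scheme.

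The NNLO results rest on the factorization formula (\ref{eq:tmd}) and hold at leading power in the acoplanarity. Their power corrections could be obtained from a calculation such as that of Ref.~\cite{Fiore}. All our results are at fixed order, and very narrow windows will require resummation. The numerical evaluation for RHIC and LHC kinematics is left for future work.

\end{document}
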